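\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[Singularities of Kontsevich spaces]
{Singularities of Kontsevich spaces of Fano hypersurfaces of small index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\wC}{\widehat{\mathcal{C}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
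\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\begin{abstract}
We determine the degrees $e\ge 3$ for which the Kontsevich space of rational curves on a general Fano hypersurface in $\PP^n$ is terminal, canonical or log canonical, when the index is between $3$ and $2+\sqrt{n}/3$. This answers a question of Starr in that range. In particular, these spaces are not log canonical in large degree.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The Kontsevich space $\Mbar_{0,0}(X,e)$ is a Deligne--Mumford stack that compactifies the space of rational curves of degree $e$ on a projective variety $X$. Let $X\subset\PP^n$ be a general complex hypersurface of degree $d\le n-2$. Riedl and Yang \cite{RY19}, extending \cite{HRS04}, proved that $\Mbar_{0,0}(X,e)$ is an irreducible local complete intersection of the expected dimension. In order to study its Kodaira dimension, Starr asked how singular it is.

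\begin{ques}[{\cite[Question 1.1]{Sta}}]\label{q:Starr}
For which $(n,d,e)$ with $d\le n-2$ does $\Mbar_{0,0}(X,e)$ have terminal, canonical, or log canonical singularities?
\end{ques}

The following sufficient conditions are known.
\begin{itemize}
\item[(\ref{q:Starr}.1)] It is smooth if $d\le 2$ or $e=1$ (see \cite[Section 1]{Sta}).
\item[(\ref{q:Starr}.2)] It is canonical if $d+e\le n$ \cite[Corollary 7.6]{Sta}.
\item[(\ref{q:Starr}.3)] The open substack $\mathcal{M}_{0,0}(X,e)$ is canonical for every smooth $X$ if $n$ is large in terms of $d$ and $e$ \cite{Gla}.
\item[(\ref{q:Starr}.4)] This open substack is terminal for every smooth $X$ and every $e$ if $n$ exceeds a bound exponential in $d$ \cite{GH}.
\end{itemize}
We know of no earlier necessary condition. Throughout the paper we put
\[
b:=n-d-1\ge 1,
\]
so that $X$ has index $b+2$. Our main result answers Question \ref{q:Starr} for all $e\ge3$ when $b\le\sqrt n/3$.

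\begin{thm}[{see Theorem \ref{thm:final}}]\label{thm:main}
Suppose that $n\ge 9b^2$ and $e\ge 3$. For a general hypersurface $X\subset \PP^n$ of degree $d$, the stack $\Mbar_{0,0}(X,e)$ is
\begin{align*}
\text{log canonical}&\iff e\le 3b+1+\sqrt{8b^2+1},\\
\text{canonical}&\iff e\le 3b+1+\sqrt{8b^2-3},\\
\text{terminal}&\iff e\le 3b+1+\sqrt{8b^2-7}.
\end{align*}
The same holds for its coarse moduli space.
\end{thm}

For example, let $X$ have index three and let $n\ge 9$. Then the space is terminal for $3\le e\le5$, canonical but not terminal for $e=6$, log canonical but not canonical for $e=7$, and not log canonical for $e\ge 8$. Here (\ref{q:Starr}.2) covers only $e\le 2$.

Each direction of Theorem \ref{thm:main} extends to a wider range. The first statement below replaces the bound $e\le b+1$ of (\ref{q:Starr}.2) by roughly $(3+2\sqrt2)b$.

\begin{thm}[{see Corollary \ref{cor:general}}]\label{thm:wide}
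Let $X\subset\PP^n$ be a general hypersurface of degree $d\le n-2$.
\begin{enumerate}
\item If $3\le e\le n-2$, then $\Mbar_{0,0}(X,e)$ is normal, and the implications ``$\Longleftarrow$'' of Theorem \ref{thm:main} hold with no assumption on $b$.
\item If $n\ge 2b^2+2b+3$ and $e\ge 2b^2+3b+3$, then $\Mbar_{0,0}(X,e)$ is not log canonical.
\end{enumerate}
\end{thm}

\noindent
For $b>\sqrt n/3$ this is only a partial answer to Question \ref{q:Starr}.

Starr deduces (\ref{q:Starr}.2) from the same statement for the universal Kontsevich space over the space of all hypersurfaces \cite[Theorem 7.5]{Sta}, and he suggests that the bound $d+e\le n$ is sharp for that space. We show that it is not. The exact bounds for the universal space are those of Theorem \ref{thm:main} as soon as $n\ge 6b+3$ (Theorem \ref{thm:final}).

The necessity of the bounds is the easier direction. Larson's results \cite{Lar} provide lines with very unbalanced normal bundle. The tangent spaces at multiple covers of these lines are large enough to violate the jet scheme criterion of Ein and Musta\c{t}\u{a} \cite{EM04}.

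For the sufficiency, we start as in \cite{Sta} from a Fitting ideal on $\Mbar_{0,0}(\PP^n,e)$. Castelnuovo's method of hyperplane sections compares it with an ideal on the space $Z$ of ordered $e$-tuples of points in $\mathbb{A}^{n-1}$. A divisor over $Z$ with valuation ring $R$ gives $e$ arcs in $\mathbb{A}^{n-1}$, whose coordinates generate a subring $\Lambda\subset R^e$. To estimate the log discrepancy, we must bound the number of moduli of $\Lambda$ in terms of its colength.

The first difficulty is that $\Lambda$ can be very complicated, whereas we need an exact bound. We use the connectedness theorem to reduce to divisors that are invariant under a product of symmetric groups. The points are then in uniform position, and a multiplication lemma in the style of Castelnuovo theory (cf.\ \cite{Har82}) gives the sharp inequality (Proposition \ref{prop:ring}). The extremal rings lie between $R+t^2R^e$ and $R+tR^e$, where $t$ is a uniformizer. Such rings were used by Brakenhoff \cite{Bra09} to construct many orders in number fields (see also \cite{Ish}). A related ideal on powers of a surface was studied by Scala \cite{Sca}.

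The second difficulty concerns the coarse moduli space. It is locally a finite quotient of a singular complete intersection, so the Reid--Tai criterion does not apply directly. We show that the age of an automorphism along the fibres over $Z$ can be added to the estimate coming from $Z$.

Section \ref{sec:pre} collects preliminaries. Section \ref{sec:lattice} contains the estimates on subrings of $R^e$, and Section \ref{sec:config} turns them into a statement on log discrepancies on $Z$. In Section \ref{sec:kont} we study the universal Kontsevich space and the multiple covers of lines. The theorems above are deduced in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
\begin{itemize}
\item We work over $\CC$. We write $x^+=\max\{x,0\}$, and $\ell(N)$ for the length of a module $N$.
\item We fix positive integers $n,d$ with $b=n-d-1\ge1$, and put $p:=n-1=b+d$.
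\item We write $(P_0)$, $(P_1)$, $(P_2)$ for ``log canonical'', ``canonical'', ``terminal'', and $\tau$ always denotes an element of $\{0,1,2\}$. These properties include normality. For a Deligne--Mumford stack they refer to an \'etale atlas.
\end{itemize}

\subsection{Log pairs and finite groups}
Let $Y$ be a normal $\mathbb{Q}$-Gorenstein variety, $\mathfrak a$ a non-zero ideal sheaf, and $E$ a prime divisor on a resolution $Y'\to Y$. The log discrepancies are $a_E(Y)=1+\ord_EK_{Y'/Y}$ and $a_E(Y,\mathfrak a)=a_E(Y)-\ord_E\mathfrak a$.

The next lemma is an equivariant form of the usual tie-breaking argument. Statements of this kind are well known (cf.\ \cite{Zhu21}).

\begin{lem}\label{lem:inv}
Let a finite group $G$ act on a smooth affine variety $Z$, fixing a point $z$ and preserving a non-zero ideal $\mathfrak a$. Suppose that $(Z,\mathfrak a)$ is not log canonical at $z$. Then there is a divisor $E$ over $Z$ such that $\ord_E$ is $G$-invariant, the center of $E$ contains $z$, and $a_E(Z,\mathfrak a)<0$.
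\end{lem}
\begin{proof}
Take a projective equivariant log resolution $\rho:Y\to Z$ with simple normal crossing divisor $\sum E_i$, and write $\mathfrak a\OO_Y=\OO_Y(-A)$. After blowing up the strata in increasing order of dimension, distinct components in one $G$-orbit are disjoint. Shrinking $Z$, we may assume that each $E_i$ meets $\rho^{-1}(z)$.

The divisor $-A$ is $\rho$-nef. Hence there is a $G$-invariant $\mathbb{Q}$-divisor $A'=\sum a_i'E_i$ with $a_i'>0$, arbitrarily close to $A$, such that $-A'$ is $\rho$-ample. Perturbing $A'$, we may assume that $c=\min_i a_{E_i}(Z)/a_i'$ is attained on exactly one orbit. If $A'$ is close enough to $A$, then $a_{E_i}(Z,\mathfrak a)<0$ on this orbit.

Put $B=cA'-K_{Y/Z}$. Then $\rho_*B\ge0$ and $-(K_Y+B)$ is $\rho$-nef. By the connectedness theorem \cite[Theorem 5.48]{KM98}, the union of the components of $B$ with coefficient at least one is connected near $\rho^{-1}(z)$. Thus the orbit is a single divisor.
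\end{proof}

\begin{rmk}\label{rmk:quot}
Let a finite group $G$ act on $Y$ freely in codimension one. Let $E$ be a divisor over $Y$ and $E'$ the induced divisor over $Y/G$. The subgroup fixing $E$ pointwise is cyclic, say of order $N$. It acts faithfully on the conormal line of $E$, and
\[
a_{E'}(Y/G)=a_E(Y)/N.
\]
See \cite[2.42]{Kol13}, and \cite[Section 4]{NS22} for this reduction to cyclic groups on a singular $Y$.
\end{rmk}

\subsection{Jet schemes}
Let $\pi_m:Y_m\to Y$ be the $m$-th jet scheme of $Y$. The fibres of $\pi_1$ are the Zariski tangent spaces.

\begin{thm}[{\cite[Theorem 1.3 and its proof]{EM04}}]\label{thm:EM}
A normal local complete intersection variety $Y$ satisfies $(P_\tau)$ if and only if $\dim\pi_m^{-1}(Y_{\rm sing})\le (m+1)\dim Y-\tau$ for all $m$.
\end{thm}

\subsection{A numerical function}
For integers $m\ge1$ and $r\ge0$ we set
\begin{align*}
\mu_r(m)&:=b(m-1)+r(b+r-m+1),\\
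\mu(m)&:=\min_{r\ge0}\mu_r(m)=b(m-1)-\left\lfloor \frac{((m-1-b)^+)^2}{4}\right\rfloor .
\end{align*}
The function $\mu$ is concave, with $\mu(2)=b$ and $\mu(3)=2b$.

\begin{lem}\label{lem:mu}
Let $e\ge3$.
\begin{enumerate}
\item If $\mu(e)\ge\tau$, then $\mu(m)\ge\tau$ for $3\le m\le e$.
\item We have $\mu(e)\ge\tau$ if and only if $e\le 3b+1+\sqrt{8b^2+1-4\tau}$. In this case $e\le 6b+1$.
\item If $\mu(e)<\tau$, then $\mu_r(e)<\tau$ for some $r$ with $1\le r\le 5b/2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) follows from concavity. Put $\varepsilon=e-1$. If $\varepsilon\le 3b$, both conditions in (2) hold, because $\mu(3b+1)=2b^2\ge2$. Let $\varepsilon>3b$. Since a square is $0$ or $1$ modulo $4$, the condition $\mu(e)\ge\tau$ means $(\varepsilon-b)^2\le4(b\varepsilon-\tau)+1$. This is $(\varepsilon-3b)^2\le 8b^2+1-4\tau$, which proves (2).

In (3) we have $\varepsilon>3b$. If $\varepsilon\le 6b$, take the minimizer $r=\lfloor(\varepsilon-b)/2\rfloor$. If $\varepsilon>6b$, take $r=\lfloor5b/2\rfloor>b$. Then $\mu_r$ is strictly decreasing, so
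$\mu_r(e)<\mu_r(6b+1)=6b^2-\lfloor25b^2/4\rfloor\le0$.
\end{proof}

\section{Derivations and symmetric lattices}\label{sec:lattice}
In this section $R$ is a discrete valuation ring with uniformizer $t$ and residue field $\kappa$, and $\Theta$ is an $R$-module of derivations $\partial:R\to R$ satisfying $\partial t\in tR$.

\subsection{Symmetric lattices}
A \emph{lattice} is a submodule $L\subset R^m$ of finite colength. Its \emph{exponents} are the integers $w_1\le\dots\le w_m$ with $R^m/L\simeq\bigoplus R/(t^{w_j})$. The image $\overline L_h$ of $t^{-h}(L\cap t^hR^m)$ in $\kappa^m$ has dimension $\#\{j\mid w_j\le h\}$. We regard $R^m$ as a product ring, and $L^j$ denotes the span of the products of $j$ elements of $L$.

Derivations act on $R^m$ coordinatewise. We put
\[
\Theta_L:=\{\partial\in\Theta\mid \partial L\subset L\}.
\]
The map $L\to R^m/L$ induced by $\partial\in\Theta$ is $R$-linear. Hence $\Theta/\Theta_L$ embeds in $\Hom_R(L,R^m/L)$ and has finite length.

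\begin{defi}
A lattice $L\subset R^m$ is \emph{symmetric} if $\mathfrak S_m$ acts on $R$ by ring automorphisms in such a way that $L$ is stable under the action $\sigma(x)_{\sigma(i)}=\sigma(x_i)$ on $R^m$.
\end{defi}

\begin{lem}\label{lem:uniform}
Let $L\subset R^m$ be a symmetric lattice with exponents $w_1,\dots,w_m$.
\begin{enumerate}
\item The space $\overline L_{w_j}$ surjects onto any $j$ coordinates of $\kappa^m$.
\item The projection of $L$ to the first $i$ coordinates has exponents $w_1,\dots,w_i$.
\item If $k=j+j'-1\le m$, then the $k$-th exponent of $L^2$ is at most $w_j+w_{j'}$.
\end{enumerate}
\end{lem}
\begin{proof}
The space $\overline L_{w_j}$ has dimension at least $j$, so it surjects onto some $j$ coordinates. It is stable under the semilinear action of $\mathfrak S_m$, which gives (1).

By (1), the $j$-th exponent of the projection is at most $w_j$. The sum of the first $j$ exponents is the least order of a $j$-minor of a generating matrix, so it cannot decrease under projection. This proves (2).

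For (3), fix $k$ coordinates and single out one of them. Divide the others into sets of sizes $j-1$ and $j'-1$. By (1) there are $x\in\overline L_{w_j}$ and $x'\in\overline L_{w_{j'}}$ that equal $1$ at the chosen coordinate and vanish on the first and the second set respectively. Such products $xx'$ show that $\overline{(L^2)}_{w_j+w_{j'}}$ surjects onto the $k$ coordinates.
\end{proof}

\subsection{Symmetric subrings}
For $0\le w_1\le\dots\le w_{m-1}$ and $1\le i,k\le m-1$, we put
\[
w'_k:=w_{\lfloor (k+1)/2\rfloor}+w_{\lceil (k+1)/2\rceil},\qquad c_i:=(2i-m-b)^+\le i .
\]

\begin{lem}\label{lem:num}
If $m\ge2$ and $\mu(m)\ge0$, then
\[
\Psi(w):=\sum_{i=1}^{m-1}(m+b-2i)^+w_i-\sum_{i=1}^{m-1}\sum_{k=1}^{c_i}w'_k\ \ge\ \mu(m)w_1 .
\]
\end{lem}
\begin{proof}
Let $\Psi_j$ be the value of $\Psi$ when $w_i=0$ for $i<j$ and $w_i=1$ for $i\ge j$. By linearity, it suffices to prove $\Psi_1=\mu(m)$ and $\Psi_j\ge0$ for $j\ge2$. Put $s=m-1-b$ and $S=m-1+b$. If $s\le1$, then all $c_i$ vanish and $\Psi_1=b(m-1)=\mu(m)$, so we are done.

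Let $s\ge2$. The positive $c_i$ are $s-1,s-3,\dots$, and so
\[
\Psi_1=\lfloor S^2/4\rfloor-2\lfloor s^2/4\rfloor=b(m-1)-\lfloor s^2/4\rfloor=\mu(m).
\]
For $j\ge2$, write $\Psi_j=A_j-B_j$ according to the two sums in $\Psi$. Then
\[
B_j=\sum_i\bigl((c_i-2j+3)^++(c_i-2j+2)^+\bigr).
\]
Put $y=s+3-2j$ and $x=y+2b-1$. If $y\le1$, then $B_j=0$. If $y\ge2$, then
\[
A_j=\lfloor x/2\rfloor\lceil x/2\rceil,\qquad B_j=y(y-1)/2 .
\]
When $j$ increases by one, both factors of $A_j$ drop by $1$, while $y$ and $y-1$ drop by $2$. Since $2\lfloor x/2\rfloor\ge y$, the ratio $A_j/B_j$ does not decrease as long as $B_j>0$. It therefore suffices to treat $j=2$. We have
\[
A_2-B_2=\lfloor S^2/4\rfloor-S+1-\frac{(s-1)(s-2)}2\ \ge\ \mu(m)+\frac{s-4b-1}{2}.
\]
This is non-negative if $s\ge4b+1$. If $2\le s\le4b$, it is non-negative because
$\mu(m)\ge b^2+s(4b-s)/4\ge1+(4b-s)/2$.
\end{proof}

\begin{prop}\label{prop:ring}
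Let $m\ge2$ with $\mu(m)\ge0$. Let $\Lambda\subset R^m$ be an $R$-subalgebra which is a symmetric lattice, with exponents $0=w_0\le w_1\le\dots\le w_{m-1}$. Then
\[
b\,\ell(R^m/\Lambda)-\ell(\Theta/\Theta_\Lambda)\ \ge\ \mu(m)w_1 .
\]
\end{prop}
\begin{proof}
Number the coordinates from $0$ to $m-1$. Let $\Lambda_i\subset R^{i+1}$ be the projection of $\Lambda$ to the coordinates $0,\dots,i$, and put $\Theta_i=\Theta_{\Lambda_i}$. Then
\[
\Theta=\Theta_0\supset\Theta_1\supset\dots\supset\Theta_{m-1}=\Theta_\Lambda .
\]
Fix $i\ge1$, and regard the ideal $I=\{x\in\Lambda_i\mid x_i=0\}$ as a lattice in $R^i$. It is symmetric. By Lemma \ref{lem:uniform}(2), $\Lambda_i$ has exponents $w_0,\dots,w_i$. Since $\Lambda_i=R\cdot1\oplus I$ and $R^{i+1}=R\cdot 1\oplus R^i$, the exponents of $I$ are $w_1,\dots,w_i$.

The $\Lambda_i$-module $N=(\Lambda_{i-1}\times R)/\Lambda_i$ is generated over $R$ by the class of $(0,\dots,0,1)$, and so $IN=0$. An element $\partial\in\Theta_{i-1}$ induces an $R$-linear derivation $\delta:\Lambda_i\to N$, which vanishes exactly when $\partial\in\Theta_i$. It kills $R\cdot1$, and it kills $I^2$ because $IN=0$. It also kills $t^{w_i}R^{i+1}$, since this submodule of $\Lambda_i$ is stable under $\partial$. We obtain an injection
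\[
\Theta_{i-1}/\Theta_i\hookrightarrow\Hom_R\bigl(I/(I^2+t^{w_i}R^i),N\bigr).
\]
As $N$ is cyclic, the target has length at most $\ell(I/(I^2+t^{w_i}R^i))$. Lemma \ref{lem:uniform}(3) now gives
\begin{align*}
\ell(\Theta_{i-1}/\Theta_i)&\le\sum_{k=1}^i\bigl(\min\{w'_k,w_i\}-w_k\bigr)\\
&\le\sum_{k=1}^{c_i}w'_k+(i-c_i)w_i-\sum_{k=1}^iw_k .
\end{align*}
Sum over $i$ and subtract the result from $b\sum w_i$. Since
\[
b-(i-c_i)+(m-i)=(m+b-2i)^+,
\]
we get $b\,\ell(R^m/\Lambda)-\ell(\Theta/\Theta_\Lambda)\ge\Psi(w)$. We conclude by Lemma \ref{lem:num}.
\end{proof}

\subsection{Generating lattices}
No symmetry is needed in the next lemma.

\begin{lem}\label{lem:gen}
Let $L\subset R^e$ be a lattice containing $1$, and let $\Lambda=\bigcup_jL^j$ be the subalgebra it generates. Then $\Theta_L\subset\Theta_\Lambda$ and
\[
\sum_{j\ge1}\ell(\Lambda/L^j)+\ell(\Theta_\Lambda/\Theta_L)\le(e-1)\,\ell(\Lambda/L).
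\]
\end{lem}
\begin{proof}
The inclusion follows from the Leibniz rule. Choose a basis $z_0=1,z_1,\dots,z_{e-1}$ of $\Lambda$ and integers $\lambda_1\ge\dots\ge\lambda_{e-1}\ge\lambda_e:=0$ such that $1,t^{\lambda_1}z_1,\dots,t^{\lambda_{e-1}}z_{e-1}$ is a basis of $L$.

For $1\le j\le e$, let $N\subset\Lambda$ be spanned by $1,z_j,\dots,z_{e-1}$. It is a direct summand of corank $j-1$, and $t^{\lambda_j}N\subset L$. The images of $N\subset LN\subset L^2N\subset\cdots$ in $\Lambda/t\Lambda$ increase strictly until they become stable under $L$. At that point they fill $\Lambda/t\Lambda$, since they contain $1$. Thus $L^{j-1}N=\Lambda$ by Nakayama's lemma, and $t^{\lambda_j}\Lambda\subset L^j$. Since also $L\subset L^j$, we obtain
\[
\sum_{j\ge1}\ell(\Lambda/L^j)\le\sum_{i,j=1}^{e-1}\min\{\lambda_i,\lambda_j\}.
\]

For $\partial\in\Theta_\Lambda$, write $\partial z_i=\sum_jc_{ij}z_j$. The $c_{ij}$ depend $R$-linearly on $\partial$, and $\partial\in\Theta_L$ if and only if $t^{\lambda_i}c_{ij}\in(t^{\lambda_j})$ for all $i,j\ge1$. Hence
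\[
\ell(\Theta_\Lambda/\Theta_L)\le\sum_{i,j=1}^{e-1}(\lambda_j-\lambda_i)^+ .
\]
The two bounds add up to $(e-1)\sum_j\lambda_j$.
\end{proof}

\section{Log discrepancies on configuration spaces}\label{sec:config}
Let $3\le e\le n$ and $Z=(\mathbb{A}^p)^e$. Consider the matrix with $e$ rows whose columns are the values, at the $e$ points, of the monomials of degree at most $j$. Let $J_j\subset\OO_Z$ be its ideal of $e$-minors. It is non-zero for $j\ge1$, because $e\le p+1$. We put
\[
\mathfrak j:=J_1J_2\cdots J_d .
\]

A point $z=(z_1,\dots,z_e)\in Z$ divides $\{1,\dots,e\}$ into \emph{clusters}, where $i$ and $i'$ lie in the same cluster if $z_i=z_{i'}$. For a cluster $\alpha$ with $|\alpha|\ge2$, let $I_\alpha$ be the ideal of the linear subspace of $Z$ on which the points indexed by $\alpha$ coincide. Assuming $\mu(e)\ge0$, we define
\[
\mathfrak b_z:=\begin{cases}
J_1^{\,n-e}&\text{if $z_1,\dots,z_e$ are distinct},\\
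\prod_{|\alpha|\ge2}I_\alpha^{\,\mu(|\alpha|)}&\text{otherwise}.
\end{cases}
\]
The exponents are non-negative by Lemma \ref{lem:mu}(1).

\begin{thm}\label{thm:config}
If $\mu(e)\ge0$, then $(Z,\mathfrak j\,\mathfrak b_z)$ is log canonical at $z$.
\end{thm}
\begin{proof}
The group $\prod_\alpha\mathfrak S_\alpha$ fixes $z$ and preserves $\mathfrak j\mathfrak b_z$. By Lemma \ref{lem:inv}, it is enough to prove $a_E(Z,\mathfrak j)\ge\ord_E\mathfrak b_z$ for every invariant divisor $E$ whose center contains $z$.

Let $R$ be the valuation ring of $E$, and let $\Theta$ be the module of all $\CC$-derivations of $R$ with $\partial t\in tR$. For $1\le a\le p$, let $y_a\in R^e$ be the vector of the $a$-th coordinates of the $e$ points. Let $L\subset R^e$ be spanned by $1,y_1,\dots,y_p$, and let $\Lambda$ be the subalgebra it generates. Then $\ord_EJ_j=\ell(R^e/L^j)$, so that
\begin{equation}\label{eq:ordj}
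\ord_E\mathfrak j=d\,\ell(R^e/\Lambda)+\sum_{j=1}^d\ell(\Lambda/L^j).
\end{equation}

Suppose that $E$ lies on a resolution $Y\to Z$. Then $\Theta$ has colength one in the stalk of $T_Y$ at the generic point of $E$. Hence the map
\[
\Theta\to(R^e)^p,\qquad\partial\mapsto(\partial y_1,\dots,\partial y_p)
\]
is injective, and its image has colength $1+\ord_EK_{Y/Z}=a_E(Z)$. This is the infinitesimal form of the description of $a_E(Z)$ as the codimension of a cylinder of arcs \cite{ELM04}. The map sends $\Theta_L$ into $L^{\oplus p}$, whence
\begin{equation}\label{eq:aE}
a_E(Z)\ge p\,\ell(R^e/L)-\ell(\Theta/\Theta_L).
\end{equation}
Combining \eqref{eq:ordj}, \eqref{eq:aE} and Lemma \ref{lem:gen}, we obtain
\begin{equation}\label{eq:key}
a_E(Z,\mathfrak j)\ge b\,\ell(R^e/\Lambda)-\ell(\Theta/\Theta_\Lambda)+(n-e)\,\ell(\Lambda/L).
\end{equation}

Since the center of $E$ contains $z$, points in different clusters are distinct modulo $t$. By the Chinese remainder theorem, $\Lambda=\prod_\alpha\Lambda_\alpha$, where $\Lambda_\alpha\subset R^\alpha$ is the projection of $\Lambda$. If all clusters are singletons, then $\Lambda=R^e$, and \eqref{eq:key} is the desired inequality.

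Otherwise, let $|\alpha|\ge2$. The group $\mathfrak S_\alpha$ acts on $R$ because $\ord_E$ is invariant. Its semilinear action on $R^\alpha$ fixes the projections of the $y_a$, so $\Lambda_\alpha$ is symmetric. The exponent $w_1$ of $\Lambda_\alpha$ is the largest $h$ such that $\Lambda_\alpha\subset R\cdot1+t^hR^\alpha$, and hence equals $\ord_EI_\alpha$. As $\Theta_\Lambda=\bigcap_\alpha\Theta_{\Lambda_\alpha}$, Proposition \ref{prop:ring} and \eqref{eq:key} give
\[
a_E(Z,\mathfrak j)\ge\sum_{|\alpha|\ge2}\bigl(b\,\ell(R^\alpha/\Lambda_\alpha)-\ell(\Theta/\Theta_{\Lambda_\alpha})\bigr)\ge\ord_E\mathfrak b_z .\qedhere
\]
\end{proof}

\section{Singularities of Kontsevich spaces}\label{sec:kont}
In this section $e\ge3$. The stack $\mathcal M=\Mbar_{0,0}(\PP^n,e)$ is smooth and irreducible; see \cite{FP97} for the basic facts on stable maps. For $j\ge0$, let $\mathcal E_j$ be the vector bundle of rank $je+1$ on $\mathcal M$ whose fibre at $f:C\to\PP^n$ is $H^0(C,f^*\OO(j))$. Put $V_j=H^0(\PP^n,\OO(j))$, and let
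\[
\varphi_j:V_j\otimes\OO_{\mathcal M}\to\mathcal E_j
\]
be the pullback map. We write $V=V_d$ and $\varphi=\varphi_d$.

Let $\wC\subset V\times\mathcal M$ be the zero locus of the section of $\mathcal E_d$ given by $\varphi$. Its fibre over an equation of $X$ is $\Mbar_{0,0}(X,e)$. The \emph{universal Kontsevich space} $\mathcal C\subset\PP(V)\times\mathcal M$ is its projectivization.

\subsection{Hyperplane sections}
Let $f:C\to\PP^n$ be a point of $\mathcal M$ with automorphism group $G$. Choose coordinates such that $x_0$ cuts out a reduced divisor $Q=q_1+\dots+q_e$ in the smooth locus of $C$, and $x_1$ does not vanish on $Q$.

Take a representable \'etale chart $[U/G]\to\mathcal M$, \'etale also on coarse spaces, with a $G$-fixed point $u\in U$ over $f$. After passing to an equivariant \'etale neighborhood of $u$, the $q_i$ extend to sections of the universal curve contained in $\{x_0=0,\ x_1\ne0\}$. Their images under $(x_2/x_1,\dots,x_n/x_1)$ define
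\[
\operatorname{ev}:U\to Z=(\mathbb{A}^p)^e .
\]
We put $z=\operatorname{ev}(u)$ and shrink $U$ around $u$ freely.

Since $f^*T_{\PP^n}(-Q)\simeq f^*(T_{\PP^n}(-1))$ is globally generated and $C$ has genus zero, its $H^1$ vanishes. Deformations of $f$ are the same as deformations of the pointed map $(C,Q,f)$ that keep the marked points in $\{x_0=0\}$. Hence $\operatorname{ev}$ is smooth, and the kernel $T$ of its differential at $u$ fits into a $G$-equivariant exact sequence
\begin{equation}\label{eq:T}
0\to H^0(T_C(-Q))\to H^0(f^*T_{\PP^n}(-Q))\to T\to\Ext^1(\Omega_C(Q),\OO_C)\to0 .
\end{equation}
We call functions $u_1,\dots,u_s$ \emph{relative coordinates} if they vanish at $u$ and their differentials form a basis of $T^\vee$. By \eqref{eq:T}, the smoothing parameters of the nodes of $C$ are part of a system of relative coordinates.

\begin{lem}\label{lem:cast}
Let $\operatorname{Spec}R\to U$ be a morphism, where $R$ is a field or a discrete valuation ring. Let $L\subset R^e$ be spanned by $1$ and the $p$ coordinate vectors of the induced $R$-point of $Z$. Then
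\[
\ell(\Coker(\varphi\otimes R))\le\sum_{j=1}^d\ell(R^e/L^j).
\]
\end{lem}
\begin{proof}
For $j\ge1$, multiplication by $x_0$ gives an exact sequence
\[
0\to\mathcal E_{j-1}\otimes R\to\mathcal E_j\otimes R\to R^e\to0,
\]
and the image of $V_j\otimes R$ in $R^e$ is $L^j$. Hence
\[
\Coker(\varphi_{j-1}\otimes R)\to\Coker(\varphi_j\otimes R)\to R^e/L^j\to0
\]
is exact. Since $\varphi_0$ is an isomorphism, the lemma follows by induction.
\end{proof}

A \emph{tail} is a component of $C$ of degree one that contains exactly one node. It contains exactly one of the $q_i$. Distinct tails have distinct nodes, since $e\ge3$. If $\gamma^*$ acts on $T^\vee$ with eigenvalues $\exp(2\pi\sqrt{-1}\,\theta_j)$, $0\le\theta_j<1$, we put $\age(\gamma)=\sum_j\theta_j$.

\begin{lem}\label{lem:age}
\begin{enumerate}
\item $G$ acts faithfully on $\{q_1,\dots,q_e\}$. If $\varphi$ is surjective at $f$, then $G$ is trivial.
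\item The kernel of $T\to\Ext^1(\Omega_C(Q),\OO_C)$ contains the permutation representation on the $q_i$ that do not lie on tails.
\item If $\gamma\in G$ has $c$ orbits on $\{q_1,\dots,q_e\}$, then $\age(\gamma)\ge(e-c)/2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each non-contracted component contains some $q_i$, and $f$ is unramified there. So an automorphism fixing all the $q_i$ is the identity on these components. They include the leaves of the dual tree, so all components and nodes are fixed, and the automorphism is trivial by stability. If $\varphi$ is surjective at $f$, then $V$ surjects onto $H^0(Q,f^*\OO(d))$. Hence the points $f(q_i)$ are distinct, and $G$ fixes every $q_i$.

(2) Let $P$ be the permutation representation on all the $q_i$. We have $H^1(\OO_C(-Q))\simeq P/\CC$, so the Euler sequence gives
\[
H^0(f^*T_{\PP^n}(-Q))\simeq\CC^n\oplus P,
\]
with trivial action on $\CC^n$. The tails are the only components of $(C,Q)$ with fewer than three special points. Their Euler vector fields, normalized at the marked points, form a basis of $H^0(T_C(-Q))$ which is permuted by $G$. Now (2) follows from \eqref{eq:T}.

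(3) The space $\Ext^1(\Omega_C(Q),\OO_C)$ surjects onto the sum of the smoothing lines of the nodes of the tails. Together with (2), this shows that $T$ has a direct summand which is a sum of $e$ lines, permuted in the same way as the $q_i$. The same is true of $T^\vee$. An orbit of length $k$ contributes all the $k$-th roots of some root of unity as eigenvalues, and hence at least $(k-1)/2$ to the age.
\end{proof}

\begin{rmk}\label{rmk:general}
Given an irreducible closed subset $S\subset\mathcal M$, we shall choose the pair $(f,x_0)$ general in $S\times V_1$. Then the clusters, the dimension of the affine span of the $e$ points, and the number of nodes are constant along the preimage of $S$ near $u$. In particular, the ideals $I_\alpha\OO_U$ and the smoothing parameters of the nodes vanish on this preimage. The following case will need separate attention:
\begin{quote}
$(\star)$\quad one cluster of $z$ has size two, and all the others are singletons.
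\end{quote}
In case $(\star)$ the curve $C$ has a node. Indeed, if $C$ is irreducible and $x_0$ is general, then the size of every cluster is the degree of $C\to f(C)$. This is incompatible with $(\star)$, as $e\ge3$.
\end{rmk}

\subsection{Normality}
\begin{prop}\label{prop:normal}
If $3\le e\le n-2$, then $\wC$ is an integral normal local complete intersection of codimension $de+1$ in $V\times\mathcal M$. Its locus of non-trivial automorphisms has codimension at least two.
\end{prop}
\begin{proof}
Let $S\subset\mathcal M$ be an irreducible closed subset on which $\varphi$ has generic corank $c\ge1$. We claim that $\codim S\ge c+2$.

Choose a chart as in Remark \ref{rmk:general}. Suppose that $z$ consists of $\nu$ distinct points, spanning an affine space of dimension $\nu-1-k$. The locus in $Z$ with the same clusters and the same $k$ has codimension
\[
p(e-\nu)+k(n-\nu+k).
\]
This is a lower bound for $\codim S$, because $\operatorname{ev}$ is smooth. Apply Lemma \ref{lem:cast} at the closed point $u$. The dimensions of the $L^j$ start at $\nu-k$ and increase strictly until they reach $\nu$, so $c\le d(e-\nu)+k(k+1)/2$. Therefore $(e-\nu,k)\neq(0,0)$, and
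\[
\codim S-c\ge b(e-\nu)+k(n-\nu)\ge b(e-\nu)+2k .
\]
This proves the claim except in case $(\star)$. In that case $S$ also lies in the zero set of a smoothing parameter, which is a relative coordinate. The bound then improves by one, and the claim follows.

Over the open set where $\varphi$ is surjective, $\wC$ is a vector bundle and has trivial automorphism groups by Lemma \ref{lem:age}(1). By the claim, the rest of $\wC$ has codimension at least $de+3$ in $V\times\mathcal M$. Since $\wC$ is locally defined by $de+1$ equations, we conclude by Serre's criterion.
\end{proof}

\subsection{Log discrepancies}
We write $\wC_U\subset V\times U$ for the pullback of $\wC$ to a chart.

\begin{prop}\label{prop:lc}
Suppose that $3\le e\le n-2$ and $\mu(e)\ge0$. Let $E$ be a divisor over $\wC_U$ whose center meets the fibre over $u$. Then, for all relative coordinates $u_1,\dots,u_s$,
\[
a_E(\wC_U)\ge\ord_E\mathfrak b_z+\sum_{j=1}^s\ord_Eu_j .
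\]
\end{prop}
\begin{proof}
Put $\mathfrak c=u_1\cdots u_s\,\mathfrak b_z\OO_U$, and let $\mathfrak f\subset\OO_U$ be the ideal of $(de+1)$-minors of $\varphi$. The map $(\operatorname{ev},u_1,\dots,u_s):U\to Z\times\mathbb{A}^s$ is \'etale at $u$. By Theorem \ref{thm:config}, the pair $(U,\mathfrak j\,\mathfrak c)$ is log canonical near $u$. By Lemma \ref{lem:cast}, every divisor over $U$ satisfies $\ord\mathfrak f\le\ord\mathfrak j$. So we may assume that $(U,\mathfrak f\,\mathfrak c)$ is log canonical.

We pass to $\wC_U$ as in \cite[Section 2]{Sta}. Take a log resolution $g:U'\to U$ with $\mathfrak f\OO_{U'}=\OO(-D)$ and $\mathfrak c\OO_{U'}=\OO(-D')$. Since the maximal minors of $g^*\varphi$ generate an invertible ideal, its kernel $\mathcal K$ is a subbundle of $V\otimes\OO_{U'}$, and
\[
\det(V\otimes\OO_{U'}/\mathcal K)=(g^*\det\mathcal E_d)(-D).
\]
The total space $Y$ of $\mathcal K$ is smooth over $U'$, and $Y\to\wC_U$ is proper and birational. By adjunction, $\omega_{\wC_U}$ is the pullback of $\omega_U\otimes\det\mathcal E_d$, and $\omega_Y$ is the pullback of $\omega_{U'}\otimes\det(V\otimes\OO_{U'}/\mathcal K)$. These identifications agree on a dense open set. Thus $K_{Y/\wC_U}$ is the pullback of $K_{U'/U}-D$.

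The divisor $D+D'-K_{U'/U}$ has simple normal crossing support and coefficients at most one, and so does its pullback to $Y$. Hence $(\wC_U,\mathfrak c\,\OO_{\wC_U})$ is log canonical, as required.
\end{proof}

\begin{thm}\label{thm:positive}
If $3\le e\le n-2$ and $\mu(e)\ge\tau$, then $\wC$ and its coarse moduli space satisfy $(P_\tau)$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:normal}, Remark \ref{rmk:quot} applies to $\wC_U\to\wC_U/G$. The case $\tau=0$ therefore follows from Proposition \ref{prop:lc}. For $\tau\ge1$, it suffices to treat the coarse space.

Let $E'$ be an exceptional divisor over the coarse space, with log discrepancy $a'$. We must show $a'\ge1$, and $a'>1$ if $\tau=2$. Let $S\subset\mathcal M$ be the closure of the image of its center, and choose a chart as in Remark \ref{rmk:general}. Lift $E'$ to a divisor $E$ over $\wC_U$ whose center meets the fibre over $u$. Put $a=a_E(\wC_U)$ and $v=\ord_E$. Then $a'=a/N$, where $N$ is the order of the subgroup of $G$ fixing $E$ pointwise.

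If $\varphi$ is surjective at $f$, then the coarse space is smooth at the generic point of the center, and $a'\ge2$. Otherwise the $e$ points are affinely dependent along $S$, by Lemma \ref{lem:cast}. Using $n-e\ge2$, $\mu(2)=b$ and Lemma \ref{lem:mu}(1), we get
\begin{equation}\label{eq:b}
v(\mathfrak b_z)\ge1,\qquad\text{and}\qquad v(\mathfrak b_z)\ge\tau\ \text{ unless $(\star)$ holds}.
\end{equation}

Suppose first that $N=1$. In case $(\star)$ we take $u_1$ to be the smoothing parameter of a node, so that $v(u_1)\ge1$. In all cases, Proposition \ref{prop:lc} and \eqref{eq:b} give $a\ge\tau$.

Suppose that $N\ge2$. Put $\zeta=\exp(2\pi\sqrt{-1}/N)$, and choose a generator $\gamma$ of the subgroup such that $\gamma^*$ acts on the conormal line of $E$ by $\zeta$. Choose relative coordinates with $\gamma^*u_j=\zeta^{k_j}u_j$ and $0\le k_j<N$. Then $v(u_j)\equiv k_j \pmod N$, and so $v(u_j)\ge k_j$. Proposition \ref{prop:lc} gives
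\[
a\ge v(\mathfrak b_z)+N\age(\gamma).
\]
If $\gamma$ is not a transposition of the $q_i$, then $\age(\gamma)\ge1$ by Lemma \ref{lem:age}, and $a'>1$. If $\gamma$ is a transposition, then $N=2$ and $a\ge v(\mathfrak b_z)+1$. By \eqref{eq:b} this suffices, unless $\tau=2$ and $(\star)$ holds.

In this last case we need $a\ge3$. It is enough to find a system of relative coordinates in which two members have positive order. If $C$ has two or more nodes, we use their smoothing parameters. Otherwise $C$ has exactly one node, with smoothing parameter $u_1$. The two points exchanged by $\gamma$ then do not lie on tails. By Lemma \ref{lem:age}(2), there is a $(-1)$-eigenvector $\xi\in T$ of $\gamma$ with $du_1(\xi)=0$. Choose a function $u_2$ with $\gamma^*u_2=-u_2$ and $du_2(\xi)\ne0$. Then $u_1,u_2$ extend to relative coordinates, $v(u_1)\ge1$, and $v(u_2)$ is odd. This finishes the proof.
\end{proof}

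\subsection{Multiple covers of lines}
For $r\ge0$ with $2r\le d-1$, we say that a line $l$ on a smooth hypersurface $X$ has \emph{type $r$} if
\[
N_{l/X}\simeq\OO(-1)^{\oplus r}\oplus\OO^{\oplus(d-1-2r)}\oplus\OO(1)^{\oplus(b+r)} .
\]
For this bundle we have $h^1(\mathcal End\,N_{l/X})=r(b+r)$. Recall that the variety of lines on a general $X$ has pure dimension $2n-d-3=n+b-2$.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{Lar}}]\label{thm:Larson}
Let $\mathcal N=\bigoplus\OO(a_i)$ be a bundle on $\PP^1$ of rank $n-2$ and degree $b$, with all $a_i\le1$. Put $c=h^1(\mathcal End\,\mathcal N)$. Among the pairs $l\subset X$ with $X$ smooth, those with $N_{l/X}\simeq\mathcal N$ form a non-empty subvariety of codimension $c$. On a general $X$, such lines form a non-empty subvariety of codimension $c$ in the variety of lines if $c\le n+b-2$, and there are none otherwise.
\end{thm}

In particular, in both settings every line is a limit of lines of type $0$.

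\begin{prop}\label{prop:negative}
Let $e\ge3$, $r\ge1$ and $2r\le d-1$. Let $\mathcal Y$ be either $\mathcal C$, or $\Mbar_{0,0}(X,e)$ for a general $X$. In the second case assume $r(b+r)\le n+b-2$. If $\mathcal Y$ or its coarse moduli space satisfies $(P_\tau)$, then $\mu_r(e)\ge\tau$.
\end{prop}
\begin{proof}
Put $\delta=\dim\PP(V)$ in the first case and $\delta=0$ in the second. The expected dimension of $\mathcal Y$ is
\[
D=\delta+(n+b-2)+(b+2)(e-1).
\]
Let $W\subset\mathcal Y$ be the locus of degree $e$ covers $f:\PP^1\to l$ of lines of type $r$ that have no non-trivial automorphism. For a fixed line these covers depend on $2(e-1)$ parameters, since $e\ge3$. By Theorem \ref{thm:Larson}, $W$ is non-empty and
\[
\dim W=D-b(e-1)-r(b+r).
\]
Near $W$ the stack coincides with its coarse space, so it is normal there. Each point of $W$ is a limit of covers of lines of type $0$, at which $\mathcal Y$ is smooth of dimension $D$. Hence, near $W$, it is a normal local complete intersection of dimension $D$.

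For $f\in W$ we have $h^1(f^*T_X)=h^1(f^*N_{l/X})=r(e-1)$. The obstruction map $V\to H^1(f^*T_X)$ for deformations of $X$ is zero, since it factors through $H^1(T_X|_l)=0$. In both cases it follows that
\[
\dim T_f\mathcal Y=D+r(e-1).
\]
Thus $W\subset\mathcal Y_{\rm sing}$, and
\[
\dim\pi_1^{-1}(W)=\dim W+D+r(e-1)=2D-\mu_r(e).
\]
Now apply Theorem \ref{thm:EM} with $m=1$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}
By Lemma \ref{lem:mu}(2), the three inequalities in Theorem \ref{thm:main} are the conditions $\mu(e)\ge\tau$ for $\tau=0,1,2$. The next two statements therefore contain Theorems \ref{thm:wide} and \ref{thm:main}.

\begin{cor}\label{cor:general}
Let $X\subset\PP^n$ be a general hypersurface of degree $d\le n-2$. The following hold for $\Mbar_{0,0}(X,e)$ and for its coarse moduli space.
\begin{enumerate}
\item If $3\le e\le n-2$, it is normal. If moreover $\mu(e)\ge\tau$, it satisfies $(P_\tau)$.
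\item If $n\ge2b^2+2b+3$ and $e\ge2b^2+3b+3$, it is not log canonical.
\end{enumerate}
\end{cor}
\begin{proof}
The stack is a general fibre of $\wC\to V$, and the formation of coarse spaces commutes with base change in characteristic zero. Normality passes to general fibres. So does $(P_\tau)$, by generic smoothness applied to a log resolution. Hence (1) follows from Proposition \ref{prop:normal} and Theorem \ref{thm:positive}.

For (2), take $r=b+1$. The assumption on $n$ says that $r(b+r)\le n+b-2$, and it implies $2r\le d-1$. The assumption on $e$ says that
\[
\mu_r(e)=(b+1)(2b+1)-(e-1)<0 .
\]
We conclude by Proposition \ref{prop:negative}.
\end{proof}

\begin{thm}\label{thm:final}
Let $e\ge3$, and let $\mathcal Y$ be one of the following stacks, or its coarse moduli space:
\begin{enumerate}
\item the universal Kontsevich space $\mathcal C$, where $n\ge6b+3$;
\item $\Mbar_{0,0}(X,e)$ for a general hypersurface $X$, where $n\ge9b^2$.
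\end{enumerate}
Then $\mathcal Y$ satisfies $(P_\tau)$ if and only if $\mu(e)\ge\tau$.
\end{thm}
\begin{proof}
Since $9b^2\ge6b+3$, we have $n\ge 6b+3$ in both cases.

Suppose that $\mu(e)\ge\tau$. By Lemma \ref{lem:mu}(2), $e\le6b+1\le n-2$. Case (1) follows from Theorem \ref{thm:positive}, because the complement of the zero section in $\wC$ is a $\mathbb{G}_m$-torsor over $\mathcal C$, and likewise for the coarse spaces. Case (2) follows from Corollary \ref{cor:general}(1).

Suppose that $\mu(e)<\tau$. By Lemma \ref{lem:mu}(3), we have $\mu_r(e)<\tau$ for some $r$ with $1\le r\le5b/2$. Then $2r\le5b\le d-1$. In case (2) we also have $r(b+r)\le n+b-2$: for $b\ge2$ this follows from $r(b+r)\le35b^2/4<n$, and for $b=1$ from $r(b+r)\le6$. By Proposition \ref{prop:negative}, $\mathcal Y$ does not satisfy $(P_\tau)$.
\end{proof}

\end{document}
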